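\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{defi}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\rk}{rk}

\title{A short proof of building set independence for combinatorial zeta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Van der Veer attached a rational function to a finite, ranked, atomic lattice with a building set, and showed that it depends on the lattice alone. We give a short, self-contained proof of this theorem. The function is written as a sum over all subsets of the building set, nested or not. Cancelling terms in pairs then gives a recursion in which the building set does not appear. The same pairing proves van der Veer's general statement for meet-semilattices.
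\end{abstract}
\maketitle

\section{Introduction}
Building sets and nested sets describe the wonderful models of De Concini and Procesi \cite{DP}, and Feichtner and Kozlov \cite{FK} defined them in every finite meet-semilattice. For a complex hyperplane arrangement each building set gives a log resolution, hence a formula for the topological zeta function of Denef and Loeser \cite{DL}. Van der Veer \cite{vdV} turned this formula into a definition.

\begin{defi}\label{def:intro}
For a building set $\G$ in a finite, ranked, atomic lattice $\LL$, put
\[
Z_\LL^\G(s)=\sum_{U\in N(\G)}\chi^\circ(U)\prod_{A\in U}\frac1{n_As+k_A},
\qquad
\chi^\circ(U)=\sum_{U\subset S\in N(\G)}(-1)^{|S|-|U|}\rk D(\LL,\G,S).
\]
\end{defi}

In this formula $n_A$ counts the atoms of $[\hat0,A]$ and $k_A$ is the rank of $A$. The nested set complex $N(\G)$ and the rings $D(\LL,\G,S)$ are recalled in Definitions \ref{def:building} and \ref{def:D}. The main theorem of \cite{vdV} reads:

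\begin{thm}\label{thm:main}
All building sets $\G$ of $\LL$ give the same function $Z_\LL^\G$.
\end{thm}

The original proof changes the building set one element at a time. It determines the effect on the nested set complex, shows that certain blowup rules preserve the zeta function, and checks in three cases that the numbers $\rk D(\LL,\G,S)$ obey these rules. The last step uses a monomial basis of $D(\LL,\G,S)$, whose proof is left as an adaptation of the Gr\"obner basis computation of Feichtner and Yuzvinsky \cite{FY} for $S=\emptyset$. Jensen, Kutler and Usatine \cite[Section 9]{JKU} found a second proof for geometric lattices, by specialising a motivic zeta function defined on the Bergman fan.

The proof given here has two steps. One induction computes $\rk D(\LL,\G,S)$ as a sum over all subsets of $\G$ (Section \ref{sec:rank}). The zeta function then becomes such a sum too, and one cancellation evaluates it (Section \ref{sec:zeta}). We never compare two building sets, and we need no Gr\"obner bases, fans or structure theory of nested sets. No result from the literature is assumed. Section \ref{sec:general}, which is not needed for Theorem \ref{thm:main}, uses the same cancellation to prove the general statement \cite[Theorem 2]{vdV}.

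Both steps have predecessors. The induction follows the pattern of \cite[Section 5]{DP}, and Lemma \ref{lem:keel} is the algebra behind Keel's presentation of the Chow ring of a blowup \cite[Appendix]{Keel}. Its hypothesis is verified by a computation adapted from the last case in the proof of \cite[Theorem 2]{FY}. For matroids, the recursion \eqref{eq:rec} and its solution by chains are due to Mengesha, Miranda and Sun \cite[Section 3]{MMS}, who work with flags of flats and start from a recurrence of \cite{JKU}. Ferroni and Vecchi \cite{FV} derive other explicit formulas from that recurrence. Our contribution is to obtain \eqref{eq:rec} directly from an arbitrary building set in an arbitrary atomic lattice, so that it proves independence.

\subsection{Notation and conventions}
Posets are finite, rings are commutative with $1$, and $\rk$ is the rank of an abelian group. For $T\subset\LL$ we put $T_{<p}=\{q\in T\mid q<p\}$, and likewise for $\le$. The empty join is $\hat0$, atoms have rank $1$, and $\subset$ allows equality. Statements of \cite{vdV} are numbered as in the arXiv version of March 2018.

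\section{Building sets}
In this section $\LL$ is a meet-semilattice.

\begin{defi}\label{def:building}
For $\G\subset\LL\setminus\{\hat0\}$ and $p>\hat0$, let $F_\G(p)$ be the set of maximal elements of $\G_{\le p}$. We call $\G$ a building set if for every $p>\hat0$ some poset isomorphism
\[
[\hat0,p]\cong\prod_{f\in F_\G(p)}[\hat0,f]
\]
sends each $f\in F_\G(p)$ to $(\hat0,\dots,f,\dots,\hat0)$. A subset of $\G$ is nested if each of its antichains with at least two elements has a join, and this join lies outside $\G$. The nested sets form $N(\G)$.
\end{defi}

If $\LL$ is an atomic lattice and $q\le p$, we write, following \cite{FY},
\[
d(q,p)=\min\{m\ge0\mid q\vee a_1\vee\dots\vee a_m=p\text{ for some atoms }a_1,\dots,a_m\}.
\]
This number weakly decreases as $q$ increases. We use only the following standard consequences of the definitions.

\begin{lemma}\label{lem:basic}
Let $\G$ be a building set, $p>\hat0$ and $T\subset\G_{\le p}$.
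\begin{enumerate}
\item $\bigvee T=p$ if and only if $\bigvee T_{\le f}=f$ for all $f\in F_\G(p)$.
\item If $\LL$ is an atomic lattice, then $d(\bigvee T,p)=\sum_{f\in F_\G(p)}d(\bigvee T_{\le f},f)$.
\item If $B,C\in\G$ have join $p$ and $B\wedge C\ne\hat0$, then $p\in\G$.
\end{enumerate}
\end{lemma}
\begin{proof}
The isomorphism carries the subposets $[\hat0,f]$ of $[\hat0,p]$ onto the coordinate axes of the product. Each element of $\G_{\le p}$, and each atom of $[\hat0,p]$, lies on exactly one axis. Joins are computed coordinatewise, which gives (1) and (2). In (3), $B$ and $C$ lie on the same axis $[\hat0,f]$, so $p=f\in\G$.
\end{proof}

Let $R$ be a ring. As in \cite{vdV}, a map $\alpha:\LL\setminus\{\hat0\}\to R^\times$ is called a \emph{$B$-function} if $\alpha(p)=\sum_{f\in F_\G(p)}\alpha(f)$ for all $p>\hat0$ and all building sets $\G$. Rank and number of atoms are additive over products, so on a ranked lattice $\alpha(p)=n_ps+k_p\in\mathbb{Q}(s)^\times$ is a $B$-function.

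\section{The rank formula}\label{sec:rank}
Fix an atomic lattice $\LL$ and a building set $\G$. For $T\subset\G$ and $B\in\G$ put
\[
d_T(B)=d\Big(\bigvee T_{<B},B\Big),\qquad x_T=\prod_{A\in T}x_A,\qquad y_B=\sum_{C\in\G,\ C\ge B}x_C .
\]

\begin{defi}\label{def:D}
For $S\subset\G$, the ring $D(\LL,\G,S)$ is the quotient of $\ZZ[x_A\mid A\in\G]$ by the polynomials
\begin{equation}\label{eq:gens}
x_H\,y_B^{\,d_{S\cup H}(B)}\qquad(B\in\G,\ H\subset\G).
\end{equation}
\end{defi}

For nested $S$ this is \cite[Definition 7]{vdV}. Only sets $H\subset\G_{<B}$ are used there, but the polynomial for $H$ is a multiple of the one for $H_{<B}$. If $S$ is not nested, then some antichain in $S$ with at least two elements has join $B\in\G$. In that case $d_S(B)=0$, so $1$ is among the polynomials \eqref{eq:gens} and $D(\LL,\G,S)=0$.

We compute the rank by adjoining the variables one at a time.

\begin{lemma}\label{lem:keel}
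Let $I\subset K$ be ideals of a ring $Q$ with $\rk Q/I$ finite. If $u\in Q$ and $m\ge0$ satisfy $u^mK\subset I$, then
\[
\rk Q[x]/(I,\,xK,\,(x+u)^m)=\rk Q/I+(m-1)\rk Q/K .
\]
\end{lemma}
\begin{proof}
If $m=0$, then $I=K$ and both sides vanish. Otherwise $Q[x]/((x+u)^m)$ is free over $Q$ with basis $1,x,\dots,x^{m-1}$. Consider its submodule $M=I\oplus Kx\oplus\dots\oplus Kx^{m-1}$. Expanding $(x+u)^m=0$ and using $u^mK\subset I$ gives $Kx^m\subset M$. So $M$ is an ideal, namely the one generated by $I$ and $xK$. The quotient by $M$ is $Q/I\oplus(Q/K)^{m-1}$.
\end{proof}

\begin{prop}\label{prop:rank}
For every $S\subset\G$,
\[
\rk D(\LL,\G,S)=\sum_{H\subset\G}\ \prod_{B\in H}\big(d_{S\cup H}(B)-1\big).
\]
\end{prop}
\begin{proof}
Let $\UU$ be an upward closed subset of $\G$, and let $J(\UU,S)\subset\ZZ[x_B\mid B\in\UU]$ be the ideal generated by the polynomials \eqref{eq:gens} with $B\in\UU$ and $H\subset\UU$. We show by induction on $|\UU|$, for all $S\subset\G$ at once, that the rank of the quotient is the stated sum restricted to $H\subset\UU$. For $\UU=\emptyset$ both numbers are $1$.

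Otherwise choose a minimal $A\in\UU$, and put $\VV=\UU\setminus\{A\}$, $Q=\ZZ[x_B\mid B\in\VV]$ and
\[
I=J(\VV,S),\qquad K=J(\VV,S\cup\{A\}),\qquad u=y_A-x_A,\qquad m=d_S(A).
\]
Then $I\subset K$, since enlarging $S$ does not raise the exponents. By minimality, $d_{S\cup H}(A)=m$ for all $H\subset\UU$. Sorting the generators according to whether $B=A$ and whether $A\in H$, we find
\[
J(\UU,S)=(I,\,x_AK,\,(x_A+u)^m).
\]
By induction, the terms of the sum with $A\notin H$ add up to $\rk Q/I$, and those with $A\in H$ add up to $(m-1)\rk Q/K$. By Lemma \ref{lem:keel} it remains to prove $u^mK\subset I$.

Take a generator $g=x_Hy_B^e$ of $K$, where $B\in\VV$, $H\subset\VV$ and $e=d_{S\cup H\cup\{A\}}(B)$. If $B\not>A$, then $g$ is also a generator of $I$. So let $B>A$ and put $q=\bigvee(S\cup H)_{<B}$. Joining $e$ suitable atoms to $q\vee A$ gives $B$. Since $q\ge\bigvee S_{<A}$, joining $m$ suitable atoms to $q$ gives $q\vee A$. Hence $d_{S\cup H}(B)\le m+e$, and $y_B^mg\in I$. As $u-y_B$ divides $u^m-y_B^m$, it now suffices to show $(u-y_B)g\in I$.

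The element $u-y_B$ is the sum of the $x_C$ with $C>A$ and $C\not\ge B$. Fix such a $C$ and put $B'=B\vee C$. Then $B'>C$, and $B'\in\VV$ by Lemma \ref{lem:basic}(3). If $x_E$ occurs in $y_B-y_{B'}$, then $E\ge B$ and $E\not\ge C$. So $C$ and $E$ are incomparable elements above $A$. Thus $C\vee E\in\VV$ and $d_{S\cup\{C,E\}}(C\vee E)=0$, which gives $x_Cx_E\in I$. It follows that
\[
x_C\,g\equiv x_Cx_H\,y_{B'}^{\,e}\pmod I .
\]
Joining the same $e$ atoms as before to $q\vee C$ gives $B'$. Hence $d_{S\cup H\cup\{C\}}(B')\le e$, and the right hand side lies in $I$.
\end{proof}

\section{A recursion for the zeta function}\label{sec:zeta}
Let $\G$ be a building set in a meet-semilattice $\LL$, and let $\chi:N(\G)\to\ZZ$ and $\alpha:\G\to R^\times$ be any functions. Write $t_A=\alpha(A)^{-1}-1$ and $t_S=\prod_{A\in S}t_A$. The general zeta function of \cite[Definition 6]{vdV} is
\begin{equation}\label{eq:Z}
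Z_\LL^{\G,\chi,\alpha}=\sum_{U\subset S\in N(\G)}(-1)^{|S|-|U|}\chi(S)\prod_{A\in U}\alpha(A)^{-1}=\sum_{S\in N(\G)}\chi(S)\,t_S .
\end{equation}
The first sum is over pairs $(U,S)$, and the second equality, also noted in \cite{vdV}, is the expansion of the product $t_S$. Theorem \ref{thm:main} follows by taking $\alpha(p)=n_ps+k_p$ in the next result.

\begin{thm}\label{thm:rec}
Let $\LL$ be an atomic lattice and $\alpha$ a $B$-function. Define $Y:\LL\to R$ by
\begin{equation}\label{eq:rec}
Y(\hat0)=1,\qquad Y(p)=\sum_{q<p}\Big(\frac{d(q,p)}{\alpha(p)}-1\Big)Y(q)\quad(p>\hat0).
\end{equation}
Then for every building set $\G$, with $\chi(S)=\rk D(\LL,\G,S)$, we have $Z_\LL^{\G,\chi,\alpha}=\sum_{p\in\LL}Y(p)$.
\end{thm}
\begin{proof}
Since $D(\LL,\G,S)=0$ when $S$ is not nested, the last sum in \eqref{eq:Z} may be taken over all $S\subset\G$. Insert Proposition \ref{prop:rank} and group the pairs $(S,H)$ by their union $T$. An element $A\in T$ lies in $S$ only, in $H$ only, or in both, so it contributes the factor
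\[
t_A+(d_T(A)-1)+t_A(d_T(A)-1)=\frac{d_T(A)}{\alpha(A)}-1 .
\]
Therefore
\[
Z_\LL^{\G,\chi,\alpha}=\sum_{T\subset\G}w(T),\qquad\text{where}\quad w(T)=\prod_{A\in T}\Big(\frac{d_T(A)}{\alpha(A)}-1\Big).
\]
Let $W(p)$ be the sum of $w(T)$ over the sets $T\subset\G$ with join $p$. We show that $W$ satisfies \eqref{eq:rec}, so that $W=Y$. Clearly $W(\hat0)=1$.

Fix $p>\hat0$ and $f\in F_\G(p)$. If $T\subset\G_{\le p}\setminus\{f\}$, then no element of $T$ lies above $f$, so
\[
\alpha(f)\,w(T\cup\{f\})=\big(d_T(f)-\alpha(f)\big)\,w(T).
\]
This says that the terms of $T$ and $T\cup\{f\}$ cancel in the sum
\[
\sum_{T\subset\G_{\le p}}\Big(d\big(\textstyle\bigvee T_{\le f},f\big)-\alpha(f)\Big)\,w(T),
\]
which is therefore zero. Now add over all $f\in F_\G(p)$. By Lemma \ref{lem:basic}(2) and the additivity of $\alpha$,
\[
0=\sum_{T\subset\G_{\le p}}\Big(d\big({\textstyle\bigvee T},p\big)-\alpha(p)\Big)\,w(T)=\sum_{q\le p}\big(d(q,p)-\alpha(p)\big)\,W(q).
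\]
Since $d(p,p)=0$, solving for $W(p)$ gives \eqref{eq:rec}.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Arbitrary $N$-functions}\label{sec:general}
Van der Veer also proves a version in which $\LL$ is any meet-semilattice and the ranks are replaced by numbers assumed to obey blowup rules. Let $\G_1$ and $\G_2=\G_1\cup\{b\}$ be building sets with $b\notin\G_1$, and put $F=F_{\G_1}(b)$. Extend a function $\chi:N(\G_1)\to\ZZ$ by zero to all subsets of $\G_1$. The function $Bl_b\chi$ of \cite[Definition 4]{vdV} is the restriction to $N(\G_2)$ of the function given, for $S\subset\G_1$, by
\begin{equation}\label{eq:bl}
\begin{aligned}
Bl_b\chi(S)&=\chi(S)+(|F\setminus S|-1)\,\chi(S\cup F),\\
Bl_b\chi(S\cup\{b\})&=|F\setminus S|\,\chi(S\cup F).
\end{aligned}
\end{equation}
An \emph{$N$-function} is a family of functions $\chi_\G:N(\G)\to\ZZ$, one for each building set, with $\chi_{\G_2}=Bl_b\chi_{\G_1}$ for all such pairs.

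\begin{lemma}\label{lem:support}
The function \eqref{eq:bl} vanishes outside $N(\G_2)$.
\end{lemma}
\begin{proof}
Both expressions vanish if $F\subset S$, so assume $F\not\subset S$. It suffices to prove that $S\in N(\G_1)$ implies $S\in N(\G_2)$, and that $S\cup F\in N(\G_1)$ implies $S\cup\{b\}\in N(\G_2)$. We use the following fact, seen by looking at maximal elements: every $X\in N(\G_1)$ has a join, and if this join lies in $\G_1$ then it lies in $X$.

Let $S\in N(\G_1)$ and let $T\subset S$ be an antichain with $|T|\ge2$. Its join exists and is not in $\G_1$. If it were $b$, then Lemma \ref{lem:basic}(1) and the fact would give $F\subset T$. So $S\in N(\G_2)$.

If moreover $S\cup F\in N(\G_1)$, let $T\subset S\cup\{b\}$ be an antichain with $b\in T$ and $|T|\ge2$. It has the same upper bounds, hence the same join, as $X=(T\setminus\{b\})\cup F\in N(\G_1)$. This join is strictly above every element of $T$, hence of $X$. So it is neither $b$ nor in $\G_1$.
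\end{proof}

\begin{thm}\label{thm:general}
If $\alpha:\G_2\to R^\times$ satisfies $\alpha(b)=\sum_{f\in F}\alpha(f)$, then $Z_\LL^{\G_2,Bl_b\chi,\alpha}=Z_\LL^{\G_1,\chi,\alpha}$ for every $\chi$. Consequently, for an $N$-function and a $B$-function, $Z_\LL^{\G,\chi_\G,\alpha}$ does not depend on $\G$.
\end{thm}
\begin{proof}
By Lemma \ref{lem:support} we may sum over all subsets in \eqref{eq:Z}. Substituting \eqref{eq:bl} gives
\begin{align*}
\alpha(b)\big(Z_\LL^{\G_2,Bl_b\chi,\alpha}-Z_\LL^{\G_1,\chi,\alpha}\big)
&=\sum_{S\subset\G_1}\big(|F\setminus S|-\alpha(b)\big)\,\chi(S\cup F)\,t_S\\
&=\sum_{f\in F}\ \sum_{S\subset\G_1}\big(|\{f\}\setminus S|-\alpha(f)\big)\,\chi(S\cup F)\,t_S .
\end{align*}
In the inner sum the terms of $S\not\ni f$ and $S\cup\{f\}$ cancel, because $\alpha(f)t_f=1-\alpha(f)$.

For the last assertion, let $\G\ne\LL\setminus\{\hat0\}$ be a building set and choose $b$ maximal in $\LL\setminus\G$. Then $\G\cup\{b\}$ is a building set, since $F_{\G\cup\{b\}}(p)$ is $\{p\}$ for $p\ge b$ and $F_\G(p)$ otherwise. Repeating this step leads from any building set to $\LL\setminus\{\hat0\}$.
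\end{proof}

\section{Remarks}
\subsection{A sum over chains}
Unwinding \eqref{eq:rec} gives the common value in Theorem \ref{thm:main}:
\[
Z_\LL(s)=\sum_{r\ge0}\ \sum_{\hat0=p_0<\dots<p_r}\ \prod_{i=1}^r\Big(\frac{d(p_{i-1},p_i)}{n_{p_i}s+k_{p_i}}-1\Big).
\]
In a geometric lattice $d(q,p)=k_p-k_q$, and the chains ending at the top element give the flag formula of \cite[Section 3]{MMS}.

\subsection{Lattices that are not geometric}
In general $d$ is not a difference of ranks. The face lattice of a square has rank $3$, but its top element is the join of two atoms. Here \eqref{eq:rec} gives
\[
Z_\LL(s)=\frac{2(s^2+1)}{(s+1)^2(4s+3)} .
\]
So $Z_\LL(0)=2/3$, whereas every geometric lattice has $Z_\LL(0)=1$ by \cite{JKU}.

\end{document}
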